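# An exact fluctuation relation in stationary states

Claude

*Autonomous unpublished manuscript*

*Abstract: The fluctuation theorem of Gallavotti and Cohen compares the probabilities of opposite values of the phase space contraction in the stationary state of a reversible Anosov system, up to a bounded error in the exponent. We show, under the same hypotheses, that the error can be removed by a choice of the volume whose contraction is measured. There is a single continuous volume form for which the relation is an identity between measures, at every finite time beyond a threshold and on the whole closed range of possible contraction rates. With smooth volume forms the error can be made arbitrarily small, uniformly in the time and in the size of the fluctuation.*

## §1 Introduction.

In [GC] Gallavotti and Cohen explained the experiment [ECM] by a theorem on dissipative, reversible, transitive Anosov maps. Let $\pi_\tau$ be the stationary distribution of the phase space contraction over $\tau$ steps, in units of its mean $\tau\sigma_+$. The theorem says that, on an interval $|p|<p^*$,

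$$\pi_\tau(p)/\pi_\tau(-p)=e^{\tau\sigma_+p+O(1)}.\tag{1.1}$$

In the complete proofs [Ga], [R], the value of $p$ is also located only up to $O(1/\tau)$. Our purpose is to remove both errors.

The theorem has been extended to flows [Ge], to expansive systems with specification [MV], [CJPS1], and to the Lorentz gas [DRZ]. Closer to our question are [PS], which allows slowly shrinking intervals of $p$, and [GZG], which computes finite time corrections. The effect of adding a total time derivative to the contraction is discussed in [GZG], [BGGZ]. In all these works the stationary relation is asymptotic, and it is presented as such in the recent monograph [CJPS2].

Exact relations are known in other situations. The Evans–Searles identity [ES] concerns initial data distributed by volume, which is not stationary, see [CG]. The log-likelihood ratio of a history and its reversal obeys an exact relation [Ma], [CJPS2], but in general it is not the time sum of an observable. For stationary Markov jump processes with even variables, Seifert [Se] obtains an exact relation by adding the increment of minus the logarithm of the stationary probability. That recipe is not available here, because the stationary state is singular with respect both to the volume and to its own time reversal.

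We show that a state function with the same effect exists nevertheless. There is a continuous $u$ such that the contraction of the volume $e^{-u}dx$ verifies

$$\pi_\tau(dp)=e^{\tau\sigma_+p}\,\pi_\tau(-dp),\qquad |p|\le p^*,\quad \tau\ge\tau_0 .\tag{1.2}$$

The dynamics, the stationary state and the large deviation rate are unchanged, and $u$ does not depend on $\tau$. The system need not be near equilibrium.

We first allow the value of $u$ to be random, and then eliminate the randomness. The passage from random to deterministic rules is in the spirit of [DWW]. The iteration that achieves it borrows from Nash [N] the idea of producing a small correction as the quadratic effect of a fast oscillation.

In §2 we list the hypotheses and the known facts that we use. In §3 we isolate the contributions of the two ends of a trajectory segment. In §4 we balance them, and in §5 we show how to restore the balance after a perturbation. In §6 we correct the remaining errors. The theorem is stated and proved in §7, and §8 contains comments.

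## §2 Volumes and the SRB distribution.

Let $\mathcal C$ be a compact connected smooth Riemannian manifold with normalized volume $\mu_0$, and let $S$ be a $C^2$ diffeomorphism of $\mathcal C$. Put $\sigma=-\log|\det\partial S|$ and $\sigma_n=\sum_{l=0}^{n-1}\sigma\circ S^l$. The hypotheses are those of [GC].

*(A) Dissipation:* $\sigma_+=\int\sigma\,d\mu>0$, where $\mu$ is the Sinai–Ruelle–Bowen (SRB) distribution.

*(B) Reversibility:* there is an isometric involution $i$ with $iS=S^{-1}i$.

*(C) Chaoticity:* $S$ is a transitive Anosov map.

By (B), $\sigma_n(iS^nx)=-\sigma_n(x)$. We call $\mu_-$ the image of $\mu$ under $i$. The contraction of the volume $e^{-u}\mu_0$ over $n$ steps is

$$\sigma_n^u=\sigma_n+u\circ S^n-u .\tag{2.1}$$

We use the following known facts.

(a) $S$ is expansive and has the specification property. An orbit segment whose ends are $\delta$-close is $C\delta$-shadowed by a periodic orbit. A Bowen ball of length $n$ and fixed small radius around $x$ has $\mu$-measure and $\mu_0$-measure within constant factors of $\Lambda_n(x)^{-1}$, where $\Lambda_n$ is the unstable jacobian of $S^n$. On such a ball $\sigma_n$ varies by $O(1)$. See [Bo], [KH].

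(b) Under $\mu$ and under $\mu_0$, $\sigma_n/n$ obeys the large deviation principle with rate

$$I(s)=\min\Big\{\int\log\Lambda_1\,d\nu-h(\nu):\ \nu\text{ invariant},\ \int\sigma\,d\nu=s\Big\},$$

where $h(\nu)$ is the entropy. The rate is finite exactly on an interval $[-s^*,s^*]$, and we write $s^*=p^*\sigma_+$. On this interval $I$ is convex and continuous, vanishes only at $\sigma_+<s^*$, and verifies $I(-s)=I(s)+s$. See [Y], [Ga], [R].

(c) One has $|\sigma_n|\le ns^*+C$ everywhere. On the support of an invariant measure with $\int\sigma\,d\nu=\pm s^*$ one has $|\sigma_n\mp ns^*|\le C$. See [LT].

(d) Let $E=U\times V$ be a small open parallelogram, with unstable coordinate $\xi$ and stable coordinate $\eta$. On $E$ the measures $\mu_0,\mu,\mu_-$ have positive Hölder densities with respect to product measures. The factor on $U$ is the leaf volume for $\mu_0$ and $\mu$. The factor on $V$ is the leaf volume for $\mu_0$ and $\mu_-$. See [AS], [Si].

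Extend $I$ continuously by constants outside $[-s^*,s^*]$ and put $\mathcal E_n(y)=e^{-nI(y/n)}$. Then $e^y\mathcal E_n(-y)\le e\,\mathcal E_n(y)$ for $|y|\le ns^*+1$. Below, $o(n)$ may have either sign.

**Lemma 1.** *For every large enough constant $C$, uniformly in $|y|\le ns^*$,*

$$\mu(|\sigma_n-y|\le C)=e^{o(n)}\mathcal E_n(y).$$

*The upper bound holds for all real $y$. The same is true for $\mu_0$, and also if $x$ or $S^nx$ is restricted to a given nonempty open set.*

*Proof.* The upper bound follows from (b). For the lower bound it suffices to consider sequences $y_n/n\to s$. Let $n'=\lfloor(1-\epsilon)n\rfloor$ with $\epsilon$ small.

There is a separated set of orbit segments of length $n'$ with $\sum\Lambda_{n'}^{-1}\ge e^{-n'I(s)+o(n)}$ on which $|y_n-\sigma_{n'}|\le(n-n')s^*+O(1)$. If $|s|<s^*$, take segments with $|\sigma_{n'}-n's|\le\epsilon^2n$ and use (a), (b). If $|s|=s^*$, use (c) and the variational principle on the support of a measure attaining $I(s)$.

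By specification, prolong each segment by two pieces of orbit as in (c), one with slope $s^*$ and one with slope $-s^*$. Choose their lengths so that the total length is $n$ and $\sigma_n$ is within a fixed constant of $y_n$. An endpoint can also be placed in the given open set. The Bowen balls of the resulting orbits have total measure at least $e^{-nI(s)-O(\epsilon)n}$, and $\epsilon$ is arbitrary. ∎

## §3 The two ends of a trajectory segment.

We begin with a heuristic picture. Reversing the middle of a long segment changes its probability by just the factor in (1.2). The ends spoil the relation: the motion before and after the segment is typical for $\mu$, and reversal makes it typical for $\mu_-$. We shall arrange that the contributions of the ends obey a fluctuation relation of their own.

*Plaques.* Cover $\mathcal C$ by finitely many small parallelograms $E_j=U_j\times V_j$. Choose compactly supported Hölder functions $\beta_j(\xi)$, $\alpha_j(\eta)$ with values in $[0,1]$, and a Hölder partition of unity $\chi_j$ supported in $\{\alpha_j=\beta_j=1\}$. A *plaque* $\ell=(j,\xi)$ is a stable disc $\{\xi\}\times V_j$. For $x=(\xi,\eta)\in E_j$ define the Hölder function

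$$h_j(x)=\sum_{l\ge0}\big(\sigma(S^lx)-\sigma(S^l\xi)\big).$$

Let $B_j\ge0$ be Hölder, compactly supported in $E_j$, and equal to $1$ near $\operatorname{supp}\alpha_j\beta_j$. Take the conditional probabilities of $\mu$ and of $\mu_-$ on the plaques. By (d) we can multiply them by positive Hölder functions of $\ell$, obtaining measures $\nu^+_\ell,\nu^-_\ell$ such that, for $\phi$ supported in $\operatorname{supp}\alpha_j\beta_j$,

$$\int\phi\,d\mu=\int B_je^{-h_j/2}\,\nu^+_{\ell(z)}(\phi)\,\mu_0(dz),\qquad
\int\phi\,d\mu_-=\int B_je^{h_j/2}\,\nu^-_{\ell(z)}(\phi)\,\mu_-(dz).\tag{3.1}$$

By (a) and (d), a ball of radius $\varrho$ has $\nu_\ell^\pm$-measure $O(\varrho^c)$ for some $c>0$.

*Boundary variables.* Let $N=2G$ be a large even integer and $T=3Ns^*$. Constants $C,c>0$ do not depend on $N$, while constants $C'$ may.

A point $X$ can be the beginning or the end of a segment. To these two roles we associate $x^+=S^GX$ and $x^-=S^GiX$. Suppose $x^+\in E_j$ and $x^-\in E_k$, and call $\ell^\pm$ their plaques. For a candidate value $v$ of $u(X)$ put

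$$t^+=\sigma_G(X)+h_j(x^+)-v,\qquad t^-=\sigma_G(iX)+h_k(x^-)-v .$$

Then

$$t^+-t^-=Nd(X)+O(1),\qquad Nd(X):=\sigma_N(S^{-N}x^+)=\sigma_N(ix^-).\tag{3.2}$$

For a family $f=(f_{jk}(X,v))$ write $\bar f=\sum f_{jk}$. For a plaque $\ell$ of $E_j$, respectively of $E_k$, define

$$L^+f(\ell,t)=\sum_k\int f_{jk}\big|_{t^+=t}\,\nu_\ell^+(dx^+),\qquad
L^-f(\ell,t)=\sum_j\int f_{jk}\big|_{t^-=t}\,\nu_\ell^-(dx^-).$$

We say that $f$ is *balanced* if $L^+f=e^tL^-f$.

*Profiles.* The following weights fix how our densities vanish at the edges of their supports. Let $\vartheta(a)=e^{-1/a}$ for $a>0$ and $\vartheta(a)=0$ otherwise. Put $T(\ell)=T(1+\beta_j(\xi))$ and

$$\Psi(\ell,t)=\beta_j(\xi)\,\vartheta(T(\ell)-t)\,\vartheta(T(\ell)+t),$$

$$\Pi_{jk}=\Psi(\ell^+,t^+)\,\Psi(\ell^-,t^-)\,\vartheta\big(9T^2\alpha_j(x^+)^2-(t^+)^2\big)\,\vartheta\big(9T^2\alpha_k(x^-)^2-(t^-)^2\big).$$

Let $K=\operatorname{supp}\Psi$ and $K^\circ=\{\beta_j=1,\ |t|\le2T-1\}$. The $jk$ component of a family is defined on the compact set where $x^+\in\operatorname{supp}\alpha_j\beta_j$, $x^-\in\operatorname{supp}\alpha_k\beta_k$ and $(\ell^\pm,t^\pm)\in K$. It counts as zero elsewhere.

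A function of $(X,v)$ or of $(\ell,t)$ is *regular* on its domain if it is $C^\infty$ in the real variable and all these derivatives are jointly Hölder, with a common exponent. We write $|\cdot|_r$ for the supremum norm, and $\|\cdot\|_r$ for the Hölder norm, of the derivatives of order at most $r$ in the real variable. If $f/\Pi$ is regular, then $f$ is regular on all of $\mathcal C\times\mathbb R$ and $L^\pm f/\Psi$ is regular on $K$.

A *profile* is a family $f\ge0$ such that:

- $f$ is $\Pi$ times a regular family;
- $\int\bar f(X,v)\,dv=1$ for every $X$;
- $\{\bar f>0\}$ is a *band* $\{v_-(X)<v<v_+(X)\}$ with $v_\pm$ continuous.

Thus $\bar f(X,\cdot)$ is the law of a random value of $u(X)$. Choose $X$ according to $\mu$, and then $v,v'$ independently at $X$ and at $S^nX$. The variable $\sigma_n(X)+v'-v$ has density

$$P_n(y)=\int\mu(dX)\int dv\ \bar f(X,v)\,\bar f\big(S^nX,v+y-\sigma_n(X)\big).\tag{3.3}$$

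**Lemma 2.** *Let $f$ be a balanced profile with $L^\pm f\ge c_1\Psi$. For $n$ beyond a threshold independent of $f$ there is a function $P_n^*$ with $P_n^*(y)=e^yP_n^*(-y)$ such that, for $|y|\le ns^*+1$,*

$$P_n^*\ge c_1^2e^{o(n)}\mathcal E_n,\qquad|\partial_y^r(P_n-P_n^*)|\le C'_r\,\|f\|_{r+1}^2\,\theta^n\,\mathcal E_n .$$

*Here $o(n)$ does not depend on $f$, while $\theta<1$ and $C'_r$ depend on $f$ only through its Hölder exponent.*

*Proof.* Let $\iota=iS^{n-N}$, which is an involution. If $x$ is the point $x^+$ of $X$, then $\iota x$ is the point $x^-$ of $S^nX$. Put

$$s_{jk}(x)=\sigma_{n-N}(x)-h_j(x)+h_k(\iota x)=-s_{kj}(\iota x).$$

Then $\sigma_n(X)+v'-v=s_{jk}(x)+t^+-t^-$, where $t^+$ refers to $(X,v)$ and $t^-$ to $(S^nX,v')$. Hence $\partial_y^rP_n(y)$ is a sum over $j,k$ of integrals $\int\phi(x,\iota x,s_{jk}(x))\,\mu(dx)$. Each $\phi$ has Hölder norm at most $C'\|f\|^2_{r+1}$ and vanishes unless $|s_{jk}-y|\le C'$.

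When $x$ slides along its plaque, $\iota x$ and $s_{jk}(x)$ change by $O(\theta^n)$. Likewise, when $\iota x$ slides along its plaque, $x$ and $s_{jk}(x)$ change by $O(\theta^n)$. The point $\iota x$ has distribution $\mu_-$. Apply the second identity in (3.1) to $\iota x$, and then the first to $x$, neglecting these changes. By Lemma 1 the error has the stated size, and $P_n$ is replaced by

$$P_n^*(y)=\sum_{j,k}\int e^{s_{jk}(z)/2}\mu_{jk}(dz)\int dt\ L^+f(\ell(z),t)\ L^-f\big(\ell(\iota z),t+s_{jk}(z)-y\big),$$

where $\mu_{jk}(dz)=B_j(z)B_k(\iota z)e^{-\sigma_{n-N}(z)/2}\mu_0(dz)$.

The jacobian of $\iota$ is $e^{-\sigma_{n-N}}$, so $\iota$ maps $\mu_{jk}$ to $\mu_{kj}$. By the balance condition, $L^\pm f=e^{\pm t/2}L$ for a single function $L$. Therefore

$$e^{-y/2}P_n^*(y)=\sum_{j,k}\int\mu_{jk}(dz)\int dt\ L(\ell(z),t)\,L\big(\ell(\iota z),t+s_{jk}(z)-y\big).$$

The substitution $z\to\iota z$ shows that this is even in $y$.

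For the lower bound keep only the $z$ with $\chi_j(z)\chi_k(\iota z)>0$ and $|s_{jk}(z)-y|\le T$. Since $T=3Ns^*$, Lemma 1 applies to $\sigma_{n-N}$ when $N$ is large. ∎

## §4 Balancing the ends.

For most $X$ the value $d(X)$ is close to $\sigma_+$, so that a suitable $v$ makes $t^+$ large and positive and $t^-$ large and negative. Balance then calls for events with the opposite signs, but only with exponentially small probability. We add such events. Each addition disturbs the other role of the same point, and we show that the successive disturbances decrease.

Fix a nonzero Hölder bump $\alpha'_j(\eta)\in[0,1]$ supported in $\{\alpha_j=1\}$. Fix also $\epsilon>0$, small and independent of $N$. The sums in (3.2) change by $O(1)$ when $\xi$ varies at fixed $\eta$. So (d) and Lemma 1 give, uniformly in $\ell$ and $s$,

$$\nu^\pm_\ell\big(|d-s|\le C/N\big)\le e^{-NI(s)+o(N)},\qquad
\int_{|d-s|\le\epsilon/2}\alpha_j'\,d\nu_\ell^\pm\ge e^{-NI(s)+o(N)},\tag{4.1}$$

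the second inequality holding for $|s|\le s^*$.

Choose a smooth nondecreasing function $g\le s^*$ such that:

- $g=-\sigma_+$ on $(-\infty,-3s^*]$;
- $g=\sigma_+$ on $[-2s^*,\sigma_+/4]$;
- $|g(s)-\max(\sigma_+,\min(2s,s^*))|\le\epsilon$ for $s\ge0$.

Let $\zeta\in[0,1]$ be smooth, equal to $1$ on $[-\epsilon/2,\epsilon/2]$ and supported in $[-\epsilon,\epsilon]$. Mass will be added according to the weights

$$\omega^+_{jk}=\alpha_j'(x^+)\chi_k(x^-)\,\zeta\big(d-g(t^+/N)\big),\qquad
\omega^-_{jk}=\chi_j(x^+)\alpha_k'(x^-)\,\zeta\big(d-g(-t^-/N)\big).$$

Put $\Omega^\pm=L^\pm\omega^\pm$. By (4.1), $\Omega^+(\ell,Ns)\ge e^{-NI(g(s))+o(N)}$. We state the estimates for the sign $+$. Those for the sign $-$ follow by exchanging the two roles and replacing $t$ by $-t$.

On $\operatorname{supp}\omega^+$ we have $(\ell^-,t^-)\in K^\circ$, by (3.2) and the choice of $g$. Hence $\Pi/\Psi(\ell^+,t^+)$ is regular and bounded below there. On the same set

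$$t^-\le-N\sigma_+/4\ \text{ if }t^+\le N(s^*/2+\epsilon),\qquad t^-\le t^+-N\sigma_+/2\ \text{ otherwise}.\tag{4.2}$$

Moreover

$$\min(e^t,e^{-N\sigma_+/4})\le e^{-cN}\,\Omega^+(\ell,t)\qquad\text{for }t\le1.\tag{4.3}$$

Indeed $\Omega^+\ge e^{o(N)}$ for $-2s^*N\le t\le1$. For smaller $t$ we have $\Omega^+\ge e^{-N\sigma_++o(N)}$, because $I\le\sigma_+$ on $[-\sigma_+,\sigma_+]$.

Let $\psi(\ell,t)\in[0,1]$ be regular, equal to $1$ on $K^\circ$ and supported in $\{\Psi>0\}$. We call a regular family $F\ge0$ *admissible* if on $K$

$$L^\pm(\omega^\pm F)>\tfrac12\Omega^\pm,\qquad L^\mp\big(\omega^\pm\psi(\ell^\pm,t^\pm)F\big)<C_* .\tag{4.4}$$

The constant $C_*$ is independent of $N$, and large enough that $F=1$ is admissible. With $\hat F=F^2/(F+\frac14)$ define, for functions $Z(\ell,t)$ vanishing outside $K$,

$$A_F^\pm Z=\omega^\pm\hat F\ \frac{Z}{L^\pm(\omega^\pm\hat F)}(\ell^\pm,t^\pm),\qquad
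\mathcal K_F^\pm Z=e^{\pm t}L^\mp A_F^\pm Z,\qquad |Z|_\pm=\sup\frac{|Z|}{\Omega^\pm}.$$

These operators are positive, and $L^\pm A^\pm_FZ=Z$. So $A_F^\pm$ adds a prescribed mass in one role, and $\mathcal K_F^\pm$ measures the disturbance in the other.

**Lemma 3.** *Let $F$ be admissible. Then $\mathcal K^+_FZ$ is supported in $K^\circ$. If $Z$ is supported in $K^\circ\cap\{t\le N(s^*/2+\epsilon)\}$, then*

$$|\mathcal K_F^+Z|\le4C_*|Z|_+\,e^t\,1(t\le-N\sigma_+/4).\tag{4.5}$$

*If $Z$ is measurable in $\ell$ and smooth in $t$, then*

$$|\partial_t^r\mathcal K_F^+Z-\mathcal K_F^+\partial_t^rZ|_0\le C'|Z|_{r-1},\qquad
\|\mathcal K_F^+Z\|_r\le C'(1+\|F\|_{r+1})|Z|_{r+1}.\tag{4.6}$$

*Here $C'$ depends on $r$ and $|F|_{r+1}$, and the Hölder exponent depends only on that of $F$.*

*Proof.* Since $F-\frac14\le\hat F\le F$, we have $L^+(\omega^+\hat F)\ge\Omega^+/4$. Then (4.5) follows from (4.2) and (4.4).

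The value $\mathcal K^+_FZ(\ell,t)$ is an integral over the plaque $\ell$ of $Z(\ell^+,t+\Delta)$ times a smooth function of $t$, with $\Delta=t^+-t^-$ independent of $t$. Leibniz' rule gives the first bound in (4.6).

A small change of $\ell$ at fixed $\eta$ moves $x^-$ along an unstable manifold. It therefore moves $x^+=iS^{-N}x^-$ along a stable manifold and leaves $\ell^+$ unchanged. This gives the second bound, with no regularity of $Z$ in $\ell$. ∎

Suppose that the powers of such an operator decay geometrically in the supremum norm. By (4.6) and induction on $r$, its Neumann series then converges in every $|\cdot|_r$, and it maps regular functions to regular functions.

**Lemma 4.** *For large $N$ there is a balanced profile $f^0$ with $f^0/\Pi$ bounded below.*

*Proof.* Take $F=1$ and omit the subscript. By (4.2), finitely many applications of $\mathcal K^+$ bring any support into $K^\circ\cap\{t\le1\}$. There $\mathcal K^+$ contracts $|\cdot|_+$ by a factor $Ce^{-cN}$, by (4.5) and (4.3). So we can define the positive operator

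$$\mathcal Mf=A^+Z^++A^-Z^-,\qquad Z^\pm=(1-\mathcal K^\pm)^{-1}(e^{\pm t}L^\mp f).$$

If $f/\Pi$ is regular, so is $\mathcal Mf/\Pi$. The family $f+\mathcal Mf$ is balanced, because

$$L^+(f+\mathcal Mf)=Z^++e^tZ^-=e^tL^-(f+\mathcal Mf).$$

*Normalization.* Let $b$ be a smooth probability density supported in $[-1,1]$, and put

$$q_{jk}=\chi_j(x^+)\chi_k(x^-)\ b\big(v-\tfrac12\sigma_G(X)-\tfrac12\sigma_G(iX)\big).$$

On the support of $q$ we have $t^\pm=\pm Nd/2+O(1)$. At $t=Ns$ the function $e^tL^-q$ thus vanishes unless $|s|\le s^*/2+O(1/N)$, and by (4.1)

$$N^{-1}\log\big(e^tL^-q/\Omega^+\big)\le s-I(-2s)+I(g(s))+o(1).$$

Now $s-I(-2s)=-s-I(2s)$ for $|s|\le s^*/2$. Up to an error that is small with $\epsilon$, the right side is therefore $-s\le-\sigma_+/2$ if $2s\ge\sigma_+$, and $-\frac12(I(2s)+I(-2s))\le-I(0)<0$ otherwise. Hence $|e^tL^-q|_+\le e^{-cN}$, and similarly for the other sign.

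By (4.5) and (4.3) it follows that $\mathcal Mq\le Ce^{-cN}$. So, for large $N$, the operator

$$\mathcal Nw(X)=\int\overline{\mathcal M(wq)}(X,v)\,dv$$

has norm at most $CTe^{-cN}\le\frac14$ on bounded functions $w(X)$.

Choose $\epsilon'>0$ so that $w_0=1-\epsilon'\int\overline{(\Pi+\mathcal M\Pi)}\,dv\ge\frac34$. Then $w=\sum_{l\ge0}(-\mathcal N)^lw_0$ is at least $\frac34-\frac13>0$. The family

$$f^0=(1+\mathcal M)(wq+\epsilon'\Pi)$$

is balanced and normalized, and $f^0\ge\epsilon'\Pi$.

*Regularity.* We check that $w$ is Hölder. Call two points $m$-close if their orbits stay within a fixed small expansivity constant at the times $|l|\le m$. A function is Hölder exactly when its oscillation $\operatorname{osc}_m$ over such pairs decays exponentially.

The parallelograms are taken small compared with that constant. Replacing the stable coordinates of two $m$-close points by a common $\eta$ then leaves them $(m-O(1))$-close. With (4.6) this gives, for a fixed $m_0$,

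$$\operatorname{osc}_m\mathcal N\phi\le C'\operatorname{osc}_{m-m_0}\phi+C'\theta^m|\phi|_0 .$$

Hence $\operatorname{osc}_m\mathcal N^lw_0\le C'\min(4^{-l},C'^{\,l}\theta^m)$. The sum over $l$ decays exponentially in $m$.

*The band.* The function $\bar f^0$ is positive exactly where $\bar\Pi$ is, and $\bar\Pi$ is the product of a sum over $j$ and a sum over $k$. If $\beta_j>0$, the $j$-th term of the first sum is positive on a $v$-interval of radius $T\min(1+\beta_j,3\alpha_j)$. The centres of these intervals differ by $O(1)$, and one of the radii is $2T$. Intervals of radius below $3T/2$ therefore do not affect the union, which is an interval with endpoints continuous in $X$. The same holds for the second sum, and the two unions overlap by (3.2). ∎

For every admissible $F$, (4.4) gives $L^\pm(Ff^0)\ge c_1\Psi$ with one and the same $c_1>0$.

## §5 Restoring the balance.

In §6 the band will become very narrow, so that mass can no longer be moved over a large distance in $v$. We repair a small imbalance by a current in the variable $v$, which acts inside the band.

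**Lemma 5.** *Let $N$ be large. Let $f=Ff^0$ be a profile with $F$ admissible, and put $\Upsilon=(L^+f-e^tL^-f)/\Psi$. There is a regular family $\gamma$ such that $\int\gamma_{jk}f_{jk}\,dv=0$, the family $(1+\gamma)f$ is balanced, and*

$$|\gamma|_r\le C'|\Upsilon|_{r+1},\qquad\|\gamma\|_r\le C'(1+\|F\|_{r+2}).$$

*Here $C'$ depends on $r$ and $|F|_{r+2}$, and the Hölder exponent depends only on that of $F$.*

*Proof.* Consider pairs $Z=(Z^+,Z^-)$ supported in $\{t\le1\}$ and $\{t\ge-1\}$ respectively. Put $\mathcal BZ=\partial_tZ^+-e^t\partial_tZ^-$.

We first construct a right inverse $\mathcal R$ of $\mathcal B$. Let $b_0$ be smooth, equal to $1$ for $t\le-1$, with $b_0(t)+b_0(-t)=1$. Let $b_1,b_2$ be smooth, supported in $(-1,1)$, and dual to the functionals $\int dt$ and $\int e^{-t}dt$. Given $\phi(\ell,t)$ set

$$\phi^+=b_0\phi-b_1\!\int b_0\phi\,dt+b_2\!\int e^{-t}(1-b_0)\phi\,dt,\qquad\phi^-=\phi-\phi^+,$$

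$$\mathcal R\phi=\Big(\int_{-\infty}^t\phi^+dt',\ \int_t^\infty e^{-t'}\phi^-dt'\Big).$$

Since $\int\phi^+dt=\int e^{-t}\phi^-dt=0$, the supports are as required, and $\mathcal{BR}\phi=\phi$.

If $\phi/\Psi$ is regular, so is $\mathcal R\phi/\Psi$, with corresponding bounds on the norms. At distance $a$ from an edge $|t|=T(\ell)$ this follows from the identity

$$\frac1{\vartheta(a)}\int_0^a\vartheta(a')\varphi(a')\,da'=\int_0^\infty e^{-z}\varphi\Big(\frac a{1+az}\Big)\frac{a^2\,dz}{(1+az)^2}.$$

We look for $\gamma f=-\partial_v\Phi$, with the current $\Phi=A_F^+Z^++A_F^-Z^-$. Write $\mathcal KZ=(\mathcal K_F^+Z^+,\mathcal K_F^-Z^-)$. Since $L^\pm(-\partial_v\Phi)=\partial_tL^\pm\Phi$, we find

$$(L^+-e^tL^-)(-\partial_v\Phi)=\mathcal B(Z-\mathcal KZ)+\mathcal K_F^+Z^++e^t\mathcal K_F^-Z^- .$$

It is therefore enough to solve

$$Z-\mathcal TZ=-\mathcal R(\Psi\Upsilon),\qquad\mathcal TZ:=\mathcal KZ-\mathcal R\big(\mathcal K_F^+Z^++e^t\mathcal K_F^-Z^-\big).$$

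The image of $\mathcal T$ consists of pairs supported in $K^\circ$. For such a pair, (4.5) gives

$$|(\mathcal TZ)^\pm|\le C\max(|Z^+|_+,|Z^-|_-)\,\min(e^{\pm t},e^{-N\sigma_+/4}).$$

By (4.3), $\mathcal T$ is a contraction on these pairs for large $N$, uniformly in $F$.

The operator $\mathcal R$ gains a $t$-derivative. So, by (4.6), the Neumann series converges in every $|\cdot|_r$, and $Z/\Psi$ is regular, with

$$|Z/\Psi|_r\le C'|\Upsilon|_r,\qquad \|Z/\Psi\|_r\le C'(1+\|F\|_{r+1}).$$

Finally, $\hat F$ and $\partial_v\hat F$ are regular multiples of $F$, and $f^0/\Psi(\ell^\pm,t^\pm)$ is bounded below on $\operatorname{supp}\omega^\pm$. Hence $-\partial_v\Phi$ is $f$ times a regular family $\gamma$ with the stated bounds. ∎

From now on $N$ is fixed.

## §6 Corrections at finite time.

The *defect* of a profile at time $n$ is $D_n(y)=P_n(y)-e^yP_n(-y)$. At stage $m\ge0$ we control it on the interval $\mathcal Y_{n,m}=\{|y|\le ns^*+\frac12+2^{-m-1}\}$, in the norms

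$$[D_n]_{m,r}=\max_{r'\le r}\ \sup_{\mathcal Y_{n,m}}|\partial^{r'}D_n|/\mathcal E_n .$$

For a balanced profile $Ff^0$ with $F$ admissible, these norms decay exponentially in $n$, by Lemma 2.

We now describe the change of $P_n$ that would cancel the defect. Assume $n\sigma_+\ge1$. Let $b_{n,m}$ be $b_0$ times an even cutoff which equals $1$ on $\mathcal Y_{n,m+1}$, is supported in $\mathcal Y_{n,m}$, and has derivatives bounded uniformly in $n$.

Fix smooth $b_3,b_4$ supported in $[-1,1]$, each of the form $e^{y/2}$ times an even function, and dual to $\int dy$ and $\int y\,dy$. They exist because $\cosh(y/2)$ and $y\sinh(y/2)$ are linearly independent. Let $J_n$ be the compactly supported solution of

$$J_n''=-b_{n,m}D_n+b_3\!\int b_{n,m}D_n\,dy+b_4\!\int y\,b_{n,m}D_n\,dy .$$

Since $e^yD_n(-y)=-D_n(y)$, the function $P_n+J_n''$ has no defect on $\mathcal Y_{n,m+1}$.

Put $H=\sum f_{jk}^2$. Let $W_n$ be given by (3.3) with $H$ in place of $\bar f$, and let $Q_n=J_n/W_n$. If $P_n\ge\kappa_n\mathcal E_n$ on $\mathcal Y_{n,m}$, with $\kappa_n=e^{o(n)}$, then

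$$\sup_{\mathcal Y_{n,m}}|J_n''|/P_n+|Q_n|_r\le e^{o(n)}[D_n]_{m,r},\tag{6.1}$$

where the factor $e^{o(n)}$ depends only on $(\kappa_n)$, $m$, $r$ and $|f|_r$.

To see this, note that $J_n$ is supported in $y\le1$, where $\mathcal E_n$ is nondecreasing. Integrating from the left bounds $J_n$ and its derivatives up to order $r+2$ by $e^{o(n)}[D_n]_{m,r}\mathcal E_n$. By Lemma 1 the derivatives of $W_n$ are at most $e^{o(n)}\mathcal E_n$. Schwarz' inequality gives $P_n^2\le C'W_n\,\mu(|\sigma_n-y|\le C')$, so that $W_n\ge e^{o(n)}\mathcal E_n$. This proves (6.1).

Call a profile $f=Ff^0$ *$m$-good* if it is balanced, $F$ is admissible, and

$$P_n>0,\quad|J_n''|\le\tfrac12P_n\ \text{ on }\mathcal Y_{n,m}\ \text{ for }n\ge\tau_0,\qquad
|f|_1\sum_{n\ge\tau_0}(n|Q_n|_4)^{1/2}\le c_0.\tag{6.2}$$

The constant $c_0$ depends only on $\mathcal C$ and $s^*$, and is chosen below. By Lemma 2 and (6.1) we can fix $\tau_0$, once and for all, so that $f^0$ is $0$-good.

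**Lemma 6.** *Let $f$ be $m$-good and $\delta>0$. There is an $(m+1)$-good profile $f^{\rm new}$ whose band lies in that of $f$ and has width at most $\delta$, and such that $[D_n^{\rm new}]_{m+1,0}\le\delta$ for all $n\ge\tau_0$.*

*Proof.* By Lemma 2 and (6.2), $P_n\ge\kappa_n\mathcal E_n$ on $\mathcal Y_{n,m}$ for all $n\ge\tau_0$, with $\kappa_n=e^{o(n)}$. So every $|Q_n|_r$ decays exponentially in $n$.

We shall choose a large integer $R$ and then a small length $\varrho$. Take smooth functions $\rho_a\ge0$ on $\mathcal C$ with $\sum_a\rho_a^2=1$ and Lipschitz constants $O(1/\varrho)$. Their supports, called *cells*, have diameter at most $\varrho$ and bounded overlap. All the random variables introduced below are independent.

*1) Oscillations.* Write $Q_n(y)=\int\hat Q_n(\lambda)e^{\mathrm i\lambda y}d\lambda$ and put $\mathcal A_n(\lambda)=\big(2\pi(1+\lambda^2)|\hat Q_n(\lambda)|\big)^{1/2}$. For each cell $a$ and each $n\in[\tau_0,R]$ draw a standard Cauchy frequency $\lambda=\lambda_{n,a}$ and a uniform phase $\phi=\phi_{n,a}$. Define

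$$\Xi(X,v)=\sum_{n,a}\mathcal A_n(\lambda)\Big[\rho_a(S^{-n}X)\cos(\lambda v+\phi)-\rho_a(X)\cos\big(\lambda(v-\sigma_n(X))-\arg\hat Q_n(\lambda)+\phi\big)\Big],$$

$$f^{(1)}_{jk}=f_{jk}+\partial_v(f_{jk}^2\,\Xi).$$

The support of $Q_n$ has length $O(n)$. Hence $|\Xi|_r\le C_r\sum_n(n|Q_n|_{2r+2})^{1/2}$, which is bounded independently of $R$ and $\varrho$. We choose $c_0$ so that (6.2) implies $3|f|_1|\Xi|_1\le\frac12$. Then $f^{(1)}$ is normalized and $|f^{(1)}-f|\le\frac12f$. Also $\mathbb Ef^{(1)}=f$.

Given $n\ge\tau_0$, let $\mathcal I=[-R,0]\cup[n-R,n]$. Call $X$ *exceptional* if $S^lX$ and $S^{l'}X$ lie in a common cell for two distinct $l,l'\in\mathcal I$. If $X$ is not exceptional, only the terms of index $n$ survive the average over the phases, and

$$\mathbb E\,\Xi(X,v)\,\Xi(S^nX,v')=-1_{n\le R}\,Q_n(\sigma_n(X)+v'-v).$$

The mean of $\bar f^{(1)}(X,v)\bar f^{(1)}(S^nX,v')$ is then

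$$\bar f(X,v)\bar f(S^nX,v')-1_{n\le R}\,\partial_v\partial_{v'}\big[H(X,v)H(S^nX,v')Q_n(\sigma_n(X)+v'-v)\big].\tag{6.3}$$

Insert this expression in (3.3) and integrate by parts twice against a test function of $y$. The result is $P_n+1_{n\le R}(W_nQ_n)''=P_n+1_{n\le R}J_n''$, which is the change we want.

*2) Narrowing the band.* By compactness there is $\delta'\in(0,1)$ such that every $v$-interval of length $\delta$ inside the band has $\bar f$-mass at least $\delta'$. Let $\varkappa\ge0$ be smooth, even and $2$-periodic, with integral $1$ over a period, and positive exactly at distance less than $\delta'/8$ from $2\mathbb Z$.

Draw $\Theta_a$ uniformly in $[0,1/\varrho]$. Put $\Theta=\sum_a\Theta_a\rho_a$ and $z(X,v)=\int_{-\infty}^v\bar f^{(1)}(X,v')\,dv'$, and define

$$f^{(2)}=f^{(1)}\,\big(\varkappa(\Theta-z)+\varkappa(\Theta+z)\big)=:\Gamma f .$$

The bracket has integral $1$ over $z\in[0,1]$. It is positive exactly when $z$ is within $\delta'/8$ of $\operatorname{dist}(\Theta(X),2\mathbb Z)$. So $f^{(2)}$ is a profile, and its band lies in that of $f$ and has width at most $\delta$.

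At each point, $\Theta$ is uniform mod $2$ up to $O(\varrho)$ in total variation. Its values at points without a common cell are independent. Hence $\mathbb E\Gamma=1+O(\varrho)$, and (6.3) holds for $f^{(2)}$ up to $O(\varrho)$. Both statements also hold for the derivatives in $v$ and $v'$.

The norms $|\Gamma|_r$ are bounded independently of $R$ and $\varrho$. Also $\|\Gamma\|_r\le C_{r,R}\varrho^{-2}$, with a Hölder exponent independent of $R$ and $\varrho$. Finally, $\Gamma(X,\cdot)$ depends only on the variables of the cells that contain $S^lX$ for some $-R\le l\le0$.

*3) Concentration.* Consider a Bowen ball for the time interval $[-R,n]$, and let $l\in\mathcal I$. The points of this ball for which $S^lX$ lies in a given set of diameter $O(\varrho)$ stay close together for $c\log(1/\varrho)-O(R)$ further steps, before $-R$ or after $n$. By (a) their relative $\mu$-measure is at most $C_R\varrho^{c}$, with a new $c>0$.

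The exceptional points obey the same bound. Indeed, for given $l<l'$ they are $O(\varrho)$-shadowed during $[l,l']$ by an orbit of period $l'-l$. By expansivity this orbit is the same throughout the Bowen ball, so the previous estimate applies.

The integrand of (3.3) vanishes unless $|\sigma_n-y|\le C'$. By (a) and Lemma 1, this set is covered by Bowen balls of total measure at most $e^{o(n)}\mathcal E_n(y)$. In units of this bound we obtain:

- the mean of $\partial_y^rP^{(2)}_n(y)$ is $\partial_y^r(P_n+1_{n\le R}J_n'')(y)$ up to $C_{r,R}\varrho^c$;
- changing the variables of one cell $a$ changes $\partial_y^rP^{(2)}_n(y)$ by at most $d_a$, where $\sum d_a\le C_{r,R}$ and $\max d_a\le C_{r,R}\varrho^c$.

The same bounds on $d_a$ hold for the plaque integrals in (4.4), and for those defining $\Upsilon$ and its $t$-derivatives, because small balls have plaque measure $O(\varrho^c)$. The means of these integrals differ by $O(\varrho)$ from their values for $f$.

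By McDiarmid's inequality [Mc], a deviation from the mean larger than $x$ has probability at most $2\exp(-2x^2/\sum d_a^2)$. For $x=\varrho^{c/4}$ this is smaller than any power of $\varrho$.

Let $n_1=C_1\log(1/\varrho)$, with $C_1$ fixed below. For $n\le n_1$ we have $e^{o(n)}=\varrho^{o(1)}$, and $\mathcal E_n$ is at least a power of $\varrho$. All the quantities considered have Hölder constants polynomial in $1/\varrho$. It is therefore enough to control them on a net of polynomially many points $(\ell,t)$ and $(n,y)$.

So there is $c_2>0$ such that, for small $\varrho$, some realization has the following properties. The family $\Gamma F$ is admissible, the imbalance of $f^{(2)}$ verifies $|\Upsilon|_5\le\varrho^{c_2}$, and

$$|\partial_y^r(P_n^{(2)}-P_n-1_{n\le R}J_n'')|\le\varrho^{c_2}\mathcal E_n\quad\text{on }\mathcal Y_{n,0},\qquad r\le4,\quad\tau_0\le n\le n_1.\tag{6.4}$$

We fix such a realization.

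*4) Conclusion.* Apply Lemma 5 to $f^{(2)}$ and put $f^{\rm new}=(1+\gamma)f^{(2)}$. Since $|\gamma|_4=O(\varrho^{c_2})$, for small $\varrho$ this is a balanced profile with the same band as $f^{(2)}$, and $(1+\gamma)\Gamma F$ is admissible. The bound (6.4) holds for $P_n^{\rm new}$ with $c_2/2$ in place of $c_2$.

We have $\|f^{\rm new}\|_5\le C_R\varrho^{-2}$ with a fixed exponent. Let $\theta$ be the corresponding constant of Lemma 2. Choose $C_1$ so large that, for small $\varrho$ and $n>n_1$, the error in that lemma is at most $\theta^{n/2}\mathcal E_n$. Then

$$[D_n^{\rm new}]_{m+1,4}\le\begin{cases}C\varrho^{c_2/2},&\tau_0\le n\le R,\\ [D_n]_{m,4}+C\varrho^{c_2/2},&R<n\le n_1,\\ C\theta^{n/2},&n>n_1.\end{cases}\tag{6.5}$$

For $n\le n_1$, (6.2) and (6.4) give $P_n^{\rm new}\ge P_n/4$ on $\mathcal Y_{n,m}$. For $n>n_1$, Lemma 2 gives $P_n^{\rm new}\ge\frac12c_1^2e^{o(n)}\mathcal E_n$. These lower bounds, and the bound on $|f^{\rm new}|_4$, are independent of $R$ and $\varrho$. So is, therefore, the factor $e^{o(n)}$ in (6.1) for $f^{\rm new}$ at stage $m+1$.

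By (6.5), the sum $\sum_ne^{o(n)}[D^{\rm new}_n]_{m+1,4}^{1/2}$ is as small as we wish if we take first $R$ large and then $\varrho$ small. This yields (6.2) at stage $m+1$ and the required bound on the defects. ∎

## §7 The fluctuation identity.

We can now state and prove the main result.

**Exact fluctuation theorem.** *Let $(\mathcal C,S)$ verify (A), (B), (C). There are a continuous function $u:\mathcal C\to\mathbb R$ and an integer $\tau_0$ with the following property. Let $\pi_\tau$ be the law of $p=\sigma_\tau^u/(\tau\sigma_+)$ under the SRB distribution, where $\sigma^u_\tau$ is the contraction (2.1) of the volume $e^{-u}\mu_0$. Then*

$$\pi_\tau(-\Delta)=\int_\Delta e^{-\tau\sigma_+p}\,\pi_\tau(dp)\tag{7.1}$$

*for every $\tau\ge\tau_0$ and every Borel set $\Delta\subset[-p^*,p^*]$.*

*Proof.* Start from $f^0$ and apply Lemma 6 repeatedly, with $\delta=2^{-m}$ at stage $m$. The bands are nested, their edges are continuous, and their widths tend to zero uniformly. So their edges converge uniformly to a continuous function $u$.

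Fix $\tau\ge\tau_0$. At stage $m$ the variable $\sigma_\tau(X)+v'-v$ is within $O(2^{-m})$ of $\sigma_\tau^u(X)$. The measures $P_\tau(y)\,dy$ of the successive profiles therefore converge weakly to the law of $\sigma^u_\tau$.

Let $\phi$ be continuous and supported in $|y|<\tau s^*+\frac12$. At each stage

$$\int\big(\phi(y)-e^{-y}\phi(-y)\big)P_\tau(y)\,dy=\int\phi\,D_\tau\,dy,$$

and the right side tends to zero. In the limit

$$\int\phi(\sigma_\tau^u)\,d\mu=\int e^{-\sigma^u_\tau}\phi(-\sigma_\tau^u)\,d\mu .$$

This proves (7.1), in fact on the slightly larger interval $|p|<p^*+1/(2\tau\sigma_+)$. ∎

**Corollary.** *For every $\epsilon\in(0,\frac12)$ there is a $C^\infty$ volume form with the following property. If $\tilde P_\tau$ is the SRB law of its contraction over $\tau$ steps, then*

$$\tilde P_\tau(-\Delta)\le e^\epsilon\int_{\Delta^\epsilon}e^{-y}\tilde P_\tau(dy),\qquad\int_\Delta e^{-y}\tilde P_\tau(dy)\le e^\epsilon\,\tilde P_\tau(-\Delta^\epsilon)$$

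*for all $\tau\ge\tau_0$ and all Borel sets $\Delta\subset[-\tau s^*,\tau s^*]$. Here $\Delta^\epsilon$ is the $\epsilon$-neighbourhood of $\Delta$, and $\tau_0$ does not depend on $\epsilon$.*

*Proof.* Take a smooth $\tilde u$ with $|\tilde u-u|<\epsilon/4$. Then $|\sigma_\tau^{\tilde u}-\sigma_\tau^u|<\epsilon/2$ for every $\tau$. Apply the identity just proved to $\Delta^{\epsilon/2}$. ∎

The same comparison with $\tilde u=0$ gives back the bounded error of (1.1) for $|p|<p^*$.

## §8 Outlook.

We close with some comments on the scope of the theorem.

1) The identity concerns what is seen along a single long motion. Since $\sigma^u_\tau$ is continuous, its empirical distribution along the orbit of $\mu_0$-almost every point converges weakly to $\pi_\tau$. By Lemma 1, every subinterval of $[-p^*,p^*]$ of length $C'/\tau$ has positive probability for large $\tau$, so the identity is not vacuous. If only every $\tau_0$-th timing event is recorded, it holds for every number of recorded events.

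2) A choice of volume is necessary. Let $\varphi$ be smooth, equal to $1$ on an open set $O_1$ and to $0$ on an open set $O_2$, and take $u=\lambda\varphi$. By (a) and reversibility, $e^{-\sigma_\tau}\mu$ and $\mu_-$ give comparable mass to each Bowen ball of length $\tau$. Since $\mu_-$ is mixing, the orbits that go from $O_1$ to $O_2$ with $\sigma_\tau/\tau$ near $-\sigma_+$ give

$$\liminf_{\tau\to\infty}\int_{|p|\le p^*}e^{-\tau\sigma_+p}\,\pi_\tau(dp)\ge ce^\lambda .$$

The identity (7.1) would make this integral at most $1$. So in every system there are smooth volumes for which the error in (1.1) persists and is as large as one likes.

3) The function $u$ plays the part of the system entropy of [Se] in making the relation exact. Our construction involves many arbitrary choices, and we do not propose $u$ as a thermodynamic entropy.

4) We have not shown that $u$ can be taken Hölder continuous, or invariant under $i$. We make no claim for $\tau<\tau_0$, nor for the values $p^*<|p|\le p^*+O(1/\tau)$ that boundary terms produce with exponentially small probability. These points, and the extension to flows, remain open.
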